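# Infinitely Many Patterns and Chaos in the Geometric Model of Falling Viscous Threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stitches laid by a viscous thread on a moving belt are described by a geometric model with one parameter, the dimensionless belt speed $V$. Numerical continuation has produced a finite list of its patterns and has suggested an underlying global bifurcation. We prove that for every $1/2\le V<1$ the model has infinitely many periodic patterns, lying on infinitely many branches, as well as chaotic ones. Long runs of clockwise and counterclockwise coils can be joined in any prescribed order. The mechanism is an orbit that connects infinity to itself and is absent at low belt speeds. We also account for the model's poor prediction of the meander frequency. The square root in the fitted curvature makes this frequency diverge as $0.853\,(1-V)^{-1/6}$. A linear factor in its place restores the observed onset frequency and a linear dependence on $V$.

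## I. INTRODUCTION

A slender viscous thread buckles when it lands on a solid surface. On a surface at rest it winds into coils [1]. On a moving belt the coils are drawn out into stitches, an arrangement known as the fluid-mechanical sewing machine [2]. At moderate fall heights, raising the belt speed produces translating coils, alternating loops, occasionally a W pattern, then meanders, and finally a straight line.

Chiu-Webster and Lister [2] catalogued these patterns, and Morris et al. [3] and Welch et al. [4] measured their ranges and spectra. Ribe et al. [5] predicted the onset of meandering, and Brun et al. [6] reproduced the patterns in simulations of the whole thread. Brun et al. [7] then reduced the inertia-free problem to three ordinary differential equations, the geometric model (GM).

The most detailed study of the GM known to us is that of Sze et al. [8]. They computed seven branches carrying stable patterns and noted that further ones exist. Their branches continue to large amplitudes and long periods. They suggested that global bifurcations organize these orbits and that chaos might occur, but left both questions open. They also found that the GM departs most from experiment in the meander frequency, and they suspected the fitted curvature equation. We know of no later work that settles these points.

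In this work, we treat them analytically. We prove that the list of patterns is infinite over an explicit range of belt speeds, that the model is chaotic there, and that a global connection is responsible. We then derive the limiting frequency of the meander and identify the term that spoils it. No simulations or new measurements are used.

Section II reviews the model. Section III introduces a code for the patterns and states the main result, which is proved in Section IV. Section V compares the meander with experiments, and Section VI summarizes the findings and their limits.

## II. REVIEW OF THE GEOMETRIC MODEL

### A. Governing Equations

Let $(x,y)=r(\cos\psi,\sin\psi)$ be the contact point, $\theta$ the direction of the tangent, and $\phi=\theta-\psi$. In units of the steady coiling radius and speed, the GM [7] is

$$x'=V+\cos\theta,\qquad y'=\sin\theta,\qquad \theta'=\kappa, \tag{1}$$

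$$\kappa=\sqrt r\left(1+\frac{b^2r\cos\phi}{1-b\cos\phi}\right)\sin\phi,\qquad b=0.715. \tag{2}$$

Primes denote derivatives with respect to the arclength $t$, which we call time. Throughout, $0\le V<1$.

Solutions exist for all time. They are unique and depend continuously on the data, even through $r=0$. Indeed, the contact point has speed at least $1-V$. Near $r=0$ we may therefore use its coordinate $\xi$ along the direction of motion as the independent variable. The Lipschitz constant is then $O(|\xi|^{-1/2})$, which is integrable.

The model is invariant under the reflection $(y,\theta)\mapsto(-y,-\theta)$. The line $y=0$, $\theta\equiv0 \pmod{2\pi}$ is an orbit, so no other orbit reaches it.

### B. Coordinates Attached to the Thread

We define

$$D=-r\cos\phi=-x\cos\theta-y\sin\theta,\qquad Q=r\sin\phi=x\sin\theta-y\cos\theta,$$

and abbreviate $w=1+V\cos\theta\ge1-V$ and $\sigma=V\sin\theta$. The angular momentum of the contact point is

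$$q=r^2\psi'=Q-Vy=Qw+D\sigma. \tag{3}$$

Differentiation gives

$$D'=\kappa Q-w,\qquad Q'=\sigma-\kappa D,\qquad q'=-\kappa D,\qquad rr'=Q\sigma-Dw. \tag{4}$$

The curvature takes the forms

$$\kappa=\frac{Q}{\sqrt r}\left(1-\frac{b^2D}{1+bD/r}\right)=\frac{Q\,u}{\sqrt r\,(1+bD/r)},\qquad u=1-b^2D+\frac{bD}{r}. \tag{5}$$

Thus $u\ge0$ implies $D\le(1+b)/b^2<3.36$. If $D\le0\le Q$, then $u>0$ and $\kappa\ge Q/\sqrt r$.

## III. PATTERN CHARACTERIZATION

We call an instant a *junction* if the curvature changes sign there, or if $\theta\equiv0\pmod{2\pi}$ with $x>0$. A *run* is the part of an orbit between consecutive junctions. Its *length* is the number of passages of $\theta$ through $\pi \pmod{2\pi}$, counted as positive for counterclockwise turning and negative for clockwise turning.

**Theorem 1.** *For each $V\in[1/2,1)$ there is an integer $N_0$ such that the following statements hold for Eqs. (1) and (2).*

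*(a) Every bounded two-sided sequence of integers $N_k$ with $|N_k|\ge N_0$ is the sequence of run lengths of a bounded orbit. If the sequence is periodic, the orbit can be chosen periodic.*

*(b) For arbitrarily large $m$, a return map of the flow has a compact invariant set on which it is semiconjugate to the full shift on $m$ symbols. Its topological entropy is therefore at least $\ln m$.*

*(c) There is an orbit that spirals in from $r=\infty$ and then escapes downstream, with $x\to+\infty$.*

The constant sequence $N,N,\dots$ gives a one-sided pattern, and $N,-N,N,\dots$ gives an alternating one. In the first case $\theta$ gains $2\pi N$ per period. This winding number is constant along a continuous family of closed orbits, so different values of $N$ lie on different branches.

The interval $[1/2,1)$ contains the entire stable ranges computed in [8] for the meander ($0.524<V<1$) and the W pattern ($0.554<V<0.673$).

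## IV. GLOBAL BIFURCATION ANALYSIS

We follow a curve of initial conditions through four stages: an inward spiral, a passage near the nozzle axis, a downstream excursion, and a return to the spiral. The use of continuous exit points goes back to Ważewski [9]. The curve comes back stretched across its starting region, which produces a topological horseshoe [10–12].

### A. Inward Spiral

We first control the sign of the curvature.

**Lemma 1.** *If $u=0$ and $Q\ge0$, then $u'>0$ unless $0<\sigma<0.551$ and $q\le4.29\,\sigma<2.37$.*

*Proof.* On $u=0$ we have $\kappa=0$, $D>0$ and $b^2-b/r=1/D$. With $c=D/r$ and $s=Q/r$, Eq. (4) gives

$$Du'=w(1+bc^3)-bc^2s\,\sigma .$$

Since $c^2+s^2=1$, both $bc^2s$ and $bcs^2$ are at most $2b/3^{3/2}<0.2753$. If $u'\le0$, then $\sigma>0$ and $w\le bc^2s\,\sigma$. The identity $2w-\sigma^2=w^2+1-V^2>0$ then gives $\sigma<0.551$. Finally, $q=Qw+D\sigma\le D\sigma(1+bcs^2)\le4.29\,\sigma$. ∎

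The spiral takes place in the closed region

$$\mathcal W=\{u\ge0,\ D\ge0,\ q\ge4.14\}.$$

Here $Qw\ge4.14-3.36$, so $Q>0$.

**Lemma 2.** *An orbit starting in $\mathcal W$ stays there until $q=4.14$. Meanwhile $\theta$ increases and $-3.36<dq/d\theta<0$ for $t>0$. The exit time is finite, and is bounded on compact subsets of $\mathcal W$.*

*Proof.* On $u=0$, Lemma 1 gives $u'>0$. On $D=0$ we have $Q\ge2.07$, so $D'=Q^{3/2}-w>0$. Hence $u$, $D$ and $\kappa$ are positive for $t>0$, and $dq/d\theta=-D$.

The orbit is bounded while in $\mathcal W$, because $D<3.36$ and $Q\le(q+3.36)/(1-V)$. If it never left, $q$ would be constant on its limit set. This is impossible, since $q$ decreases strictly along every orbit in $\mathcal W$. Thus $q$ drops below $4.14$ in finite time. This is an open condition on the initial point, which gives the uniform bound. ∎

### B. Passage near the Nozzle Axis

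From here through Section IV E we assume $1/2\le V<1$. We show that the spiral can be followed all the way to $q=0$. Define

$$d(\theta)=\begin{cases}0,&\theta\le1,\\ \theta-1,&1\le\theta\le2.9,\\ 1.9,&2.9\le\theta\le3.9,\\ 1.9-3(\theta-3.9),&3.9\le\theta\le4.2,\end{cases}\qquad I(\theta)=\int_\theta^{4.2}d(\vartheta)\,\mathrm d\vartheta .$$

Then $I=4.14-d^2/2$ for $\theta\le2.9$, and $I(3.9)=0.435$. Treating $\theta$ as a real variable, let

$$\mathcal B=\{\theta\le4.2,\ Q>0,\ u\ge0,\ D\ge d(\theta),\ q\ge I(\theta)\}.$$

For $\theta\le1$, this region coincides with $\mathcal W$.

**Lemma 3.** *An orbit starting in $\mathcal B$ with $q>I(\theta)$ and $\theta<4.2$ leaves in finite time, through $q=I(\theta)$ or $\theta=4.2$. The exit point depends continuously on the initial point.*

*Proof.* We show that the other three faces cannot be reached from inside.

*The face $Q=0$.* Here $q=D\sigma\ge I(\theta)$. This is impossible at $\theta=4.2$, where $D\ge1$ and $\sigma<0$. Elsewhere it forces $\sigma>0$, so $Q'=\sigma>0$.

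*The face $u=0$.* We apply Lemma 1 in three ranges. For $\theta\le2.8$ we have $q\ge2.52>2.37$. For $2.8\le\theta\le\pi$ we have $q\ge I(\pi)>1.87$, whereas $4.29\,\sigma<1.44$. For $\theta\ge\pi$ we have $\sigma\le0$. In each case $u'>0$.

*The face $D=d(\theta)$.* Let $k\in\{1,0,-3\}$ be the slope of $d$. By Eq. (4), $(D-d)'>0$ is equivalent to

$$\kappa\,(Q-k)>w. \tag{6}$$

Lemma 2 covers $\theta\le1$. Table I covers the remaining closed intervals, so both slopes are checked at each corner.

**TABLE I.** Bounds on the face $D=d(\theta)$, valid for all $V\in[1/2,1)$ and rounded in the safe direction.

| $\theta$ | $k$ | $D\le$ | $Q\ge$ | $\kappa(Q-k)\ge$ | $w\le$ |
|---|---|---|---|---|---|
| $[1,\pi/2]$ | 1 | 0.571 | 2.4 | 1.60 | 1.55 |
| $[\pi/2,2]$ | 1 | 1 | 2.4 | 1.24 | 1 |
| $[2,2.5]$ | 1 | 1.5 | 2.4 | 0.88 | 0.80 |
| $[2.5,2.9]$ | 1 | 1.9 | 2.4 | 0.62 | 0.60 |
| $[2.9,3.9]$ | 0 | 1.9 | 1.7 | 0.66 | 0.638 |
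| $[3.9,4.1]$ | −3 | 1.9 | 0.9 | 0.99 | 0.713 |
| $[4.1,4.2]$ | −3 | 1.3 | 0.57 | 1.02 | 0.755 |

The columns for $D$ and $w$ follow from their definitions. The column for $Q$ follows from $Qw\ge I-d\sigma$, as we now check.

On $[1,2.9]$, that inequality reads

$$w(Q-2.4)\ge1.74-\tfrac12d^2-Vg,\qquad g=d\sin\theta+2.4\cos\theta .$$

The derivative of $g$ is $d\cos\theta-1.4\sin\theta<0$. Also $g(1)<1.30$, $g(\pi/2)<0.58$ and $g(2.5)<-1.02$. On $[1,\pi/2]$, $[\pi/2,2.5]$ and $[2.5,2.9]$, the right side therefore exceeds, respectively,

$$1.74-0.17-1.30,\qquad 1.74-1.125-0.58,\qquad 1.74-1.805+0.51 .$$

All three numbers are positive.

On $[2.9,4.2]$, the function $I-d\sigma$ has derivative $-dw-k\sigma<0$. At $\theta=3.9$, $4.1$ and $4.2$ it is at least $1.088$, $0.646$ and $0.435$. Dividing by the bounds on $w$ gives the last three entries for $Q$.

It remains to justify the fifth column. For $0\le D\le1.9$ we have $b^2D<1$, and Eq. (5) shows that $\kappa$ is positive and decreases with $D$ at fixed $Q$. Moreover,

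$$\kappa(Q-k)=\big[(1-b^2D)r+bD\big]\,\frac{Q(Q-k)}{\sqrt r\,(r+bD)},\qquad r^2=D^2+Q^2. \tag{7}$$

At fixed $D$, the bracket increases with $Q$. The logarithmic derivative of the fraction with respect to $\ln Q$ is at least

$$1+\frac{Q}{Q-k}-\frac{3Q^2}{2r^2}.$$

This is positive for $Q>k\ge0$. For $k=-3$ and $D\ge1$, it is at least

$$\frac{Q^3-3Q^2+4Q+6}{2(Q+3)(Q^2+1)}>0 .$$

Thus Eq. (7), evaluated at the tabulated $D$ and $Q$, is a lower bound. These values form the fifth column, and Eq. (6) follows.

For $t>0$ we now have $\theta'=\kappa>0$ and $(q-I)'=\kappa(d-D)<0$. The two remaining faces are therefore crossed transversally, which gives continuity of the exit point. If an orbit never left, $\theta$ would converge and $(x',y')$ would tend to a nonzero vector. But $r$ is bounded, as in Lemma 2. ∎

### C. Downstream Excursion

We next follow orbits from the compact set

$$\mathcal E=\{\theta=4.2,\ u\ge0,\ D\ge1,\ 0\le q\le12\},$$

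on which $Qw=q-D\sigma>0$. We reset the time to zero there. Let $\tau\in(0,\infty]$ be the first time at which $\theta=2\pi$ (type $+$) or $Q=0$ (type $-$).

Up to time $\tau$ we have $\sigma\le0$. Lemma 1 keeps $u$ positive, so $\theta$ increases. The two events cannot coincide, since that would place the orbit on the invariant line $y=0$, $\theta\equiv0$. Each event is transversal, with $\theta'>0$ for type $+$ and $Q'=\sigma<0$ for type $-$. Hence $\tau:\mathcal E\to(0,\infty]$ is continuous, and the type is locally constant where $\tau$ is finite.

Set $v=V+\cos4.2$. This is positive, because $\cos4.2>-0.491$.

**Lemma 4.** *There are $T_0$ and $\psi_0<\pi/2$ such that every orbit from $\mathcal E$ satisfies*

$$x\ge vt/2,\qquad -\psi_0\le\psi<0,\qquad \theta>3\pi/2,\qquad D<0 \tag{8}$$

*whenever $T_0\le t\le\tau$. Orbits starting with $q=12$ are of type $+$, those starting with $q=0$ are of type $-$, and both have $\tau<T_0$.*

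*Proof.* Up to time $\tau$ we have $x'\ge v$ and $|y'|\le1$. Hence $x\ge vt/2$ and $|y|\le2t$ for large $t$, uniformly on $\mathcal E$. We take $\tan\psi_0=4/v$.

If $\theta\le3\pi/2$ at a large time, then $y'<-0.87$ until that time, so $y<0$. This would give $Q=x\sin\theta-y\cos\theta<0$, which is excluded. Thus $\theta>3\pi/2$. Now $Q\ge0$ gives $y<0$, since the orbit is off the invariant line, and $D<0$ follows.

An orbit with $q=12$ starts in $\mathcal W$. It stays there until $\theta=2\pi$, because $12-3.36(2\pi-4.2)>4.14$. It is therefore of type $+$, and $D\ge0$ implies $\tau<T_0$.

Whenever $q\le0<Q$, Eq. (3) gives $D\sigma<0$. Hence $D>0$ and $q'\le0$. An orbit starting with $q=0$ thus keeps $q\le0$ and $y=(Q-q)/V\ge0$. It has $\tau<T_0$ by Eq. (8). It cannot be of type $+$, which ends with $y=-Q<0$. ∎

Consider a path in $\mathcal E$ from $q=0$ to $q=12$. Its ends have different types, so it contains a point with $\tau=\infty$. Between either end and the nearest such point, the type is constant and $\tau$ takes every value from $T_0$ upward.

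### D. Return to the Spiral

At time $\tau$ we subtract $2\pi$ from $\theta$. For type $-$ we also apply the reflection.

**Lemma 5.** *There is $T_1\ge T_0$ with the following property. If $T_1\le\tau<\infty$, then $\theta$ increases after time $\tau$ until it crosses $2\pi$ transversally, at a point of $\mathcal W$ with*

$$q\ge(1-V)v\tau/2-22. \tag{9}$$

*Proof.* By Eq. (8), the orbit starts with $r\ge R=v\tau/2$ and $D<0$. For type $+$ it has $\theta=0$, $Q>0$ and $\psi<0$. For type $-$ it has $Q=0$ and $\theta=\psi\in(0,\psi_0]$, so $Q'>0$.

While $D\le0$ and $\theta\le\pi$, Eq. (4) shows that $Q$ and $r$ do not decrease, and $\theta'\ge Q/\sqrt r$. Since $r$ grows at most linearly, this stage cannot last forever.

During the stage, whenever $\psi\ge0$, Eq. (3) gives $\psi'\le Q/r^2\le R^{-3/2}\theta'$. Hence $\psi\le\psi_0+\pi R^{-3/2}<\pi/2$ if $T_1$ is large. Since $0\le\phi\le\pi/2$, the angle $\theta=\psi+\phi$ stays below $\pi$.

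The stage therefore ends with $D=0$, where $q=rw\ge(1-V)R$. We take $T_1$ large enough that $(1-V)R\ge27$. The orbit is then in $\mathcal W$, and by Lemma 2 it loses less than $3.36\times2\pi<22$ in $q$ before $\theta=2\pi$. ∎

### E. Periodic and Chaotic Patterns

We use the method of stretching along paths, due to Papini and Zanolin [11], in the following form [12].

> Let $\mathcal R$ be homeomorphic to a square, with two opposite sides selected. Let $K_1,\dots,K_m$ be disjoint compact subsets of $\mathcal R$ on which a map $F$ is continuous. Suppose that, for each $i$, every path in $\mathcal R$ joining the selected sides has a subpath in $K_i$ whose image lies in $\mathcal R$ and joins those sides. Then each two-sided sequence $(i_k)$ is realized by points $z_k\in K_{i_k}$ with $F(z_k)=z_{k+1}$. A sequence of period $p$ is realized by points with $z_{k+p}=z_k$.

We choose the constants in the following order.

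1. The set $\{\tau=T_1\}\subset\mathcal E$ is compact. Choose $q_1>4.14$ above the value of $q$ at all of its return points.
2. By Lemma 2, choose $n_0$ so that every orbit in $\mathcal W$ starting with $\theta=0$ and $q=q_1$ reaches $q=4.14$ before turning through $2\pi(n_0-1)$.
3. Given any $n_1\ge n_0$, choose $q_2>\max(q_1,\,12+22n_1)$.
4. Choose $T_2>T_1$ so that the right side of Eq. (9) exceeds $q_2$ at $\tau=T_2$.

Let

$$\mathcal R=\mathcal W\cap\{\theta\equiv0,\ q_1\le q\le q_2\},$$

with selected sides $q=q_1$ and $q=q_2$. On this section $Q=q/(1+V)$, and $u/D=1/D-b^2+b/r$ decreases strictly with $D$. Hence $\mathcal R$ is the region between $D=0$ and a continuous graph, and is homeomorphic to a square.

Fix $n\in[n_0,n_1]$, and start the orbits of $\mathcal R$ at $\theta=-2\pi(n-1)$. Let $K_{n,\pm}$ consist of the points whose orbits leave $\mathcal B$ in $\mathcal E$, are of type $\pm$ with $T_1\le\tau\le T_2$, and have their return point in $\mathcal R$. Let $F$ assign that return point.

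By Lemmas 3 to 5, these sets are compact and $F$ is continuous on each. They are disjoint, because $n$ is the number of the revolution in which $D$ first becomes negative.

Now take a path in $\mathcal R$ from $q=q_1$ to $q=q_2$. By step 2, its first orbit leaves $\mathcal B$ through $q=I$. By step 3, its last orbit leaves through $\theta=4.2$ with $q>12$. Consider the last orbit on the path that leaves through $q=I$. All later ones leave through $\theta=4.2$, so by continuity this one leaves with $\theta=4.2$ and $q=0$. The exit points therefore contain a path in $\mathcal E$ from $q=0$ to $q=12$.

By Section IV C, that path has a subpath of each type along which $\tau$ stays in $[T_1,T_2]$ and runs from $T_1$ to $T_2$. By steps 1 and 4, the return points run from $q<q_1$ to $q>q_2$ within $\mathcal W$. A further subpath thus lies in $K_{n,\pm}$ and is mapped across $\mathcal R$.

The quoted theorem now applies with $m=2(n_1-n_0+1)$. The itinerary is a continuous map from the compact set of points that remain in $\bigcup K_{n,\pm}$ onto the full one-sided shift. This proves part (b).

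On these orbits, the junctions are exactly the ends of the excursions, at time $\tau$. Between them the curvature keeps its sign, and every passage through $\theta\equiv0$ has $x=-D\le0$. Each run makes one turn before reaching $\mathcal R$ and $n$ turns afterward. Type $+$ preserves the sense of rotation, and type $-$ reverses it.

Given a bounded sequence $(N_k)$, we take $n_1$ large enough and choose $n_k=|N_k|-1$, with the type equal to the sign of $N_kN_{k+1}$. Reflecting the whole orbit if necessary fixes the overall sign. A periodic sequence contains an even number of reversals per period, so the corresponding orbit closes. This proves part (a) with $N_0=n_0+1$.

### F. The Connection to Infinity

For each $n\ge n_0$, the construction gives a point of $\mathcal E$ with $\tau=\infty$ whose past orbit stays in $\mathcal B$ back to $\theta=-2\pi(n-1)$. Take a limit of these points as $n\to\infty$. It has $\tau=\infty$, so $x\to+\infty$ by Eq. (8). Its entire past lies in the closure of $\mathcal B$.

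In backward time $\theta\to-\infty$, since otherwise $r$ would stay bounded while the velocity converged to a nonzero vector. The distant past therefore lies in $\mathcal W$. There $q$ is monotone, and the limit-set argument of Lemma 2 shows that it is unbounded. Since $r\ge q/2$, the orbit spirals in from infinity. This proves part (c) and completes the proof of Theorem 1. ∎

This connection is absent at small $V$. At $V=0$, the equations for $(D,Q)$ are autonomous, and

$$L=\tfrac23r^{3/2}-\ln Q\qquad\text{satisfies}\qquad L'=-\frac{b^2D^2}{\sqrt r\,(1+bD/r)}\le0 .$$

The sublevel sets of $L$ in $Q>0$ are compact. By LaSalle's principle, steady coiling, $(D,Q)=(0,1)$, is asymptotically stable and attracts the whole half-plane.

For $V\le1/2$, all exit points of $\mathcal W$ lie in one compact subset of that half-plane. The belt perturbs the equations for $(D,Q)$ by $O(V)$, uniformly in $\theta$. For small $V$, every orbit from $\mathcal W$ therefore enters a neighbourhood of steady coiling and stays there. The connection in part (c) is thus created in a global bifurcation at a positive belt speed no greater than $1/2$.

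## V. COMPARISON WITH EXPERIMENTS: THE MEANDER

Experiments find that meandering sets in at a finite frequency close to the steady coiling frequency. The frequency varies linearly with $V$, and the amplitude grows as $\sqrt{1-V}$ [3,8]. To locate the discrepancy with the GM, we replace the factor $\sqrt r$ in Eq. (2) by $r^\gamma$. Steady coiling keeps its unit radius and frequency.

### A. Frequency and Amplitude

**Theorem 2.** *Let $0<\gamma\le1$ and $0\le b<1$. For small $\epsilon=1-V>0$ there is a mirror-symmetric meander whose amplitude and angular frequency satisfy*

$$y_{\max}\sim[(\gamma+3)\epsilon]^{\frac1{\gamma+1}},\qquad \Omega\sim\frac{\pi\sqrt{2(\gamma+1)(\gamma+3)}}{2(\gamma+3)^{\frac1{\gamma+1}}\,B\!\left(\frac1{\gamma+1},\frac12\right)}\;\epsilon^{-\frac{1-\gamma}{2(1+\gamma)}} \tag{10}$$

*as $\epsilon\to0$, where $B$ is the beta function.*

*Proof.* Put $\alpha=\theta-\pi$ and $\mathcal H=r^{\gamma+1}/(\gamma+1)+V(1-\cos\alpha)$. Equation (4) gives the exact relation

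$$\mathcal H'=-r^{\gamma-1}D\left[w+\frac{Vb^2Q\sin\alpha}{1+bD/r}\right]. \tag{11}$$

Let $\nu=\sqrt\epsilon$ and $\delta=\epsilon^{1/(\gamma+1)}\le\nu$. We scale $(x,y,r)=\delta(X,Y,\rho)$, $\alpha=\nu a$, $\mathcal H=\epsilon h$, and time by $\delta/\nu$. Uniformly on bounded sets,

$$\dot Y=-a+O(\nu),\qquad \dot a=Y\rho^{\gamma-1}+O(\nu),\qquad \dot X/\nu=a^2/2-1+O(\nu),$$

$$\dot h/\nu=-X\rho^{\gamma-1}\left[1+\frac{a^2}2+\frac\delta\nu\,\frac{b^2Ya}{1+bX/\rho}\right]+O(\nu).$$

At $\nu=0$, $X$ is constant and $(Y,a)$ is a conservative oscillator. Its nonconstant solutions are unique by quadrature, so the perturbed solutions converge to them uniformly on bounded time intervals.

Start at $Y=0$, $X=X_0$, $a=\sqrt{2E}$, and stop at the next zero of $Y$. If the increments $\Delta X$ and $\Delta h$ both vanish, the end point is the mirror image of the initial point, and the orbit is periodic.

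At fixed $X$, the last term in $\dot h/\nu$ is a function of $Y$ times $\dot Y$, so it integrates to zero. As $\nu\to0$, therefore,

$$\frac{\Delta X}{\nu}\to\int\left(\frac{a^2}2-1\right),\qquad \frac{\Delta h}{\nu}\to-X_0\int\rho^{\gamma-1}\left(1+\frac{a^2}2\right),$$

with the integrals taken over the half-oscillation. The second limit has the sign of $-X_0$. At $X_0=0$, the virial identity $\langle a^2\rangle=\langle|Y|^{\gamma+1}\rangle$ gives $\langle a^2/2\rangle=E(\gamma+1)/(\gamma+3)$. The first limit thus changes sign at $E_*=(\gamma+3)/(\gamma+1)$.

The Poincaré–Miranda theorem, applied on small rectangles about $(0,E_*)$ that are sufficiently narrow in $X_0$, gives common zeros converging to $(0,E_*)$. The limiting oscillation has amplitude $Y_m=(\gamma+3)^{1/(\gamma+1)}$ and period

$$\frac{4Y_m}{(\gamma+1)\sqrt{2E_*}}\,B\!\left(\frac1{\gamma+1},\frac12\right).$$

Undoing the scaling gives Eq. (10). ∎

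These orbits shrink to $r=0$ at $V=1$, as does the meander branch computed in [8], and we identify the two on that basis. For the published exponent $\gamma=1/2$,

$$\Omega\sim0.853\,(1-V)^{-1/6},\qquad y_{\max}\sim2.305\,(1-V)^{2/3}. \tag{12}$$

The accelerating rise of the frequency reported in [8] is thus the beginning of a divergence. Equation (12) does not involve $b$, so refitting $b$ cannot remove it.

### B. A Linear Curvature Factor

For $\gamma=1$, Eq. (10) gives $\Omega\to1$ and $y_{\max}\sim2\sqrt{1-V}$. This amplitude agrees with the kinematic law of Morris et al. [3], in which the frequency is an input. Here the frequency is predicted, and we can also find its slope.

After a shift of time, the meander has $\alpha=2\nu\sin t+o(\nu)$, $Q=2\nu\cos t+o(\nu)$ and $D=o(\nu)$. Equation (4) gives $D'=3\epsilon\cos2t+o(\epsilon)$, so

$$D=\bar D+\tfrac32\epsilon\sin2t+o(\epsilon)$$

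for a constant $\bar D$. The bracket in Eq. (11) equals $\epsilon(2-\cos2t+2b^2\sin2t)+o(\epsilon)$. Periodicity of $\mathcal H$ then requires $\bar D=-\tfrac34b^2\epsilon+o(\epsilon)$.

It follows that $\kappa=Q(1-b^2D)+O(\epsilon^2)$. The phase $\chi=\arg(Q+i\alpha)$ therefore obeys

$$\chi'=1+\frac{-b^2DQ^2-\epsilon\alpha^2-\alpha^4/6+DQ\alpha}{4\epsilon}+o(\epsilon).$$

The four terms in the numerator average to $\tfrac32b^4\epsilon^2$, $-2\epsilon^2$, $-\epsilon^2$ and $\tfrac32\epsilon^2$. Hence

$$\Omega=1-\tfrac38(1-b^4)(1-V)+o(1-V). \tag{13}$$

The frequency now rises linearly to the coiling frequency, as observed, with no new parameter. The slope is $0.277$. This is roughly half of the slope implied by [8], where $\Omega$ rises from about $3/4$ to $1$ across the meander range. The correction of the slope is therefore only qualitative.

## VI. SUMMARY AND CONCLUSION

We proved that the geometric model, with its published curvature equation, has infinitely many periodic patterns and chaotic dynamics at every belt speed in $[1/2,1)$. Sufficiently long runs of coils of either handedness can be joined in any order. The patterns arise from a connection between the inward spiral and downstream escape, and this connection does not exist at low speeds. These results establish a global mechanism of the kind anticipated in [8].

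We also traced the largest reported discrepancy with experiments to the square root in the curvature equation. It forces the meander frequency to diverge at onset. A linear factor gives the observed onset frequency and amplitude scaling.

Several limits should be noted. The integer $N_0$ is not explicit, and the speed $1/2$ is sufficient but is not claimed to be sharp. We have not shown that any of the new patterns is stable, or that they connect to the seven branches of [8]. Long runs reach radii well beyond those used to fit Eq. (2), so Theorem 1 describes the model and need not describe a real thread. The double W pattern observed in [8] remains unexplained.

Numerical continuation could locate the speed at which the connection first appears and search for stable windows nearby. A new curvature fit, constrained to be linear at small $r$, should also be tested against the looping patterns.
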